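\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\ensuremath{\mathcal{D}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The Klein quadric and \D-affinity]
{The Klein quadric and \D-affinity\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sect:intro}

Throughout, $k$ is a field of characteristic $p>0$. Let $V$ be a
vector space over $k$ with basis $e_1,\dots,e_5$, and let $X=\Gr(2,V)$,
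with Pl\"ucker coordinates $\Delta_{ij}$. The $2$-dimensional subspaces
of $V$ that meet $W=\langle e_4,e_5\rangle$ non-trivially form the
Schubert variety
$$
Y=\{\Delta_{12}=\Delta_{13}=\Delta_{23}=0\}\subset X,
$$
of codimension two. Grothendieck's sheaf $\D_X$ of differential
operators acts on the quasi-coherent sheaf $\SH^2_Y(\cO_X)$. Kashiwara and
Lauritzen (\cite{KL}) proved that
$$
\HH^1(X,\SH^2_Y(\cO_X))\neq0 .
$$
On a \D-affine variety, quasi-coherent \D-modules have no higher
cohomology. So $X$ is not \D-affine, and neither is the flag manifold of
$SL_5$.

In this note we give an elementary proof of their theorem, which also
shows that the group above has infinite dimension. We write down \v Cech
cocycles on $X\setminus Y$ and restrict them to the Klein quadric
$\Gr(2,4)\subset X$, whose equation is $ux+vy+wz=0$. There a single
coefficient of a Laurent polynomial detects each of them, because
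$$
(ux+vy+wz)^q=(ux)^q+(vy)^q+(wz)^q
$$
when $q$ is a power of $p$.

Flag manifolds are \D-affine in characteristic zero (\cite{BB}), and
Haastert (\cite{Haastert}) proved the same for projective spaces and
$SL_3/B$ in characteristic $p$. The proof in \cite{KL} starts in
characteristic zero, with an integral over a $6$-cycle and the theorem of
\cite{BB}. It passes to characteristic $p$ through the
Grothendieck--Cousin complex over $\Z$ (\cite{Kempf}), and it uses a
vanishing theorem of Peskine and Szpiro (\cite{PS}). We keep the spectral
sequence argument of \cite{KL}, but need none of these tools: apart from
generalities on sheaf cohomology, everything is proved below. Recently
R\k{a}czka (\cite{Raczka}) showed, by studying Frobenius direct images of
spinor bundles, that smooth quadrics of even dimension at least four are not
\D-affine for $p\ge3$. Our calculation gives this too, for all $p$ (see the
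final remark).

\section{Local cohomology}\label{sect:local}

The general facts on local cohomology that we use are in \cite{LC},
\S\S1--3. For a generic matrix the next statement is a case of
\cite{PS}, Chapitre III, Proposition (4.1). We prove it directly in
\S\ref{sect:proof}.

\begin{proposition}\label{prop:van}
Let $A$ be a commutative noetherian $k$-algebra, and let $I$ be the ideal
generated by the $2\times2$ minors of a $2\times3$ matrix over $A$. Then
$\HH^j_I(A)=0$ for $j\ge3$.
\end{proposition}

\begin{corollary}\label{cor:deg}
$\HH^1(X,\SH^2_Y(\cO_X))\cong\HH^3_Y(X,\cO_X)$.
\end{corollary}

\begin{proof}
On a standard affine chart of $X$, the tautological subbundle is spanned by
the rows of a $2\times5$ matrix, and $Y$ is cut out by the $2\times2$ minors
of the first three columns. Hence $\SH^j_Y(\cO_X)=0$ for $j\ge3$. It is
also zero for $j<2$, since $X$ is smooth and $Y$ has codimension two. Thus
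the spectral sequence
$\HH^i(X,\SH^j_Y(\cO_X))\Rightarrow\HH^{i+j}_Y(X,\cO_X)$ is concentrated
in the row $j=2$.
\end{proof}

\section{Restricting to the Klein quadric}\label{sect:quadric}

Let $Q=\Gr(2,\langle e_1,\dots,e_4\rangle)$, a closed subvariety of $X$.
In the coordinates
$$
(u,v,w,x,y,z)=(\Delta_{14},\Delta_{24},\Delta_{34},
\Delta_{23},-\Delta_{13},\Delta_{12})
$$
it is the hypersurface in $\PP^5$ defined by $f=ux+vy+wz$, and
$Q\cap Y$ is the plane $x=y=z=0$.

\begin{lemma}\label{lemma:quadric}
$\HH^2(Q\setminus Y,\cO_Q)$ has infinite dimension over $k$.
\end{lemma}

\begin{proof}
Put $P=k[u,v,w,x,y,z]$ and $L=P[(xyz)^{-1}]$. The \v Cech complex of the
affine covering of $Q\setminus Y$ by $x\ne0$, $y\ne0$, $z\ne0$ identifies
$\HH^2(Q\setminus Y,\cO_Q)$ with the degree zero part of $L/N$, where
$$
N=fL+P[(xy)^{-1}]+P[(xz)^{-1}]+P[(yz)^{-1}].
$$
For each power $q\ge4$ of $p$, consider the monomials
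$$
\varphi_q=\frac{(vw)^{q-1}}{x^{2q-4}\,yz}
\qquad\text{and}\qquad
\mu_q=(ux)^{q-1}\varphi_q=\frac{(uvw)^{q-1}}{x^{q-3}\,yz}.
$$
Note that $\varphi_q$ has degree zero. Define a $k$-linear form on $L$ by
$$
\lambda_q(\varphi)=\text{the coefficient of $\mu_q$ in $f^{q-1}\varphi$}.
$$

All three of $x,y,z$ have negative exponent in $\mu_q$, so $\lambda_q$
kills the last three summands of $N$. It also kills $fL$. Indeed
$f^q=(ux)^q+(vy)^q+(wz)^q$, so every monomial in an element of $f^qL$ has
exponent at least $q$ in one of $u,v,w$, and $\mu_q$ does not. Hence
$\lambda_q$ is defined on $L/N$.

The coefficient of $(ux)^{q-1}$ in $f^{q-1}$ is $1$, so
$\lambda_q(\varphi_q)=1$. If $r\ge4$ is another power of $p$, then
$\lambda_q(\varphi_r)=0$, because $f^{q-1}\varphi_r$ is homogeneous in
$u,v,w$ of degree $(q-1)+2(r-1)\ne3(q-1)$. The classes of the $\varphi_q$
are therefore linearly independent.
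\end{proof}

Multiplying by $f^{q-1}$ and discarding $q$-th powers is the device of
Fedder's criterion (\cite{Fedder}). The module $L/N$ is the reduction
modulo $p$ of the one in which Singh (\cite{Singh}) found $p$-torsion for
every prime $p$. Its bigraded pieces are cohomology groups of line bundles
on $SL_3/B$, so the lemma itself can also be deduced from the work of
Griffith (\cite{Griffith}; see also \cite{GR}).

\section{The counterexample}\label{sect:counter}

The variety $X\setminus Y$ is the union of the three affine open sets
$\Delta_{12}\ne0$, $\Delta_{13}\ne0$, $\Delta_{23}\ne0$. Hence the ideal
sheaf of $Q$ has no third cohomology on $X\setminus Y$, and the restriction
map
$$
\HH^2(X\setminus Y,\cO_X)\longrightarrow\HH^2(Q\setminus Y,\cO_Q)
$$
is onto. By Lemma \ref{lemma:quadric}, the middle term of the exact sequence
$$
\HH^2(X,\cO_X)\longrightarrow\HH^2(X\setminus Y,\cO_X)
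\longrightarrow\HH^3_Y(X,\cO_X)
$$
has infinite dimension. The first term has finite dimension, as $X$ is
projective. So the last term has infinite dimension, and Corollary
\ref{cor:deg} yields the theorem.

\begin{theorem}\label{thm:main}
Over any field of positive characteristic, $\HH^1(X,\SH^2_Y(\cO_X))$ has
infinite dimension. In particular it is not zero.
\end{theorem}

\begin{corollary}
Neither $\Gr(2,5)$ nor the flag manifold $F$ of $SL_5$ is \D-affine in
positive characteristic.
\end{corollary}

\begin{proof}
The theorem settles the case of $X$. Put $\cM=\SH^2_Y(\cO_X)$, and let
$\pi\colon F\to X$ be the projection. Zariski locally on $X$, it is a product
with $\PP^1\times SL_3/B$, whose regular functions are constant. Hence
$\pi_*\pi^*\cM=\cM$, and the Leray spectral sequence embeds $\HH^1(X,\cM)$
in $\HH^1(F,\pi^*\cM)$. Finally, $\pi$ is flat, so $\pi^*\cM$ is the
quasi-coherent $\D_F$-module $\SH^2_{\pi^{-1}(Y)}(\cO_F)$.
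\end{proof}

\section{Proof of vanishing of $\HH^3_I(A)$}\label{sect:proof}

It remains to prove Proposition \ref{prop:van}. Let $(a_1,a_2,a_3)$ and
$(b_1,b_2,b_3)$ be the rows of the matrix, and put
$$
f_1=a_2b_3-a_3b_2,\quad f_2=a_3b_1-a_1b_3,\quad f_3=a_1b_2-a_2b_1,
\quad g=f_1f_2f_3.
$$
The \v Cech complex on $f_1,f_2,f_3$ shows that $\HH^j_I(A)=0$ for $j>3$ and
that $\HH^3_I(A)=A[g^{-1}]/M$, where $M$ is the sum of the images of the
three rings $A[(f_if_j)^{-1}]$, $i<j$. It suffices to prove
\begin{equation}\label{eq:member}
g^{p-1}\in(f_1^p,f_2^p,f_3^p).
\end{equation}
Indeed, dividing by $g^p$ then gives $g^{-1}\in M$. The $A$-submodule $M$ is
a sum of subrings, so it is closed under $p$-th powers. Thus it contains
$g^{-p^e}$ for all $e$, and these elements generate $A[g^{-1}]$.

Set $\alpha_i=a_if_i$ and $\beta_i=b_if_i$. Since
$\sum\alpha_i=\sum\beta_i=0$, we have
$$
(\alpha_1+\alpha_2)(\beta_1+\beta_2)=a_3b_3f_3^2,
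\qquad\text{while}\qquad
\alpha_1\beta_2-\alpha_2\beta_1=g.
$$
Raise the first equation to the power $p-1$, using
$\binom{p-1}{i}\equiv(-1)^i \pmod p$:
$$
\sum_{i,j=0}^{p-1}(-1)^{i+j}\,
\alpha_1^{\,i}\,\alpha_2^{\,p-1-i}\,\beta_2^{\,j}\,\beta_1^{\,p-1-j}
=(a_3b_3)^{p-1}f_3^{\,2p-2}.
$$
The right hand side is a multiple of $f_3^p$. On the left, the terms with
$i>j$ are multiples of $f_1^p$, and those with $i<j$ are multiples of
$f_2^p$. The terms with $i=j$ add up to
$$
\sum_{i=0}^{p-1}(\alpha_1\beta_2)^i(\alpha_2\beta_1)^{p-1-i}
=(\alpha_1\beta_2-\alpha_2\beta_1)^{p-1}=g^{p-1}.
$$
This proves \eqref{eq:member}.\qed

\begin{remark}
Let $m\ge2$, let $Q'\subset\PP^{2m+1}$ be the quadric defined by
$f=u_0x_0+\dots+u_mx_m$, and let $Z\subset Q'$ be the linear space
$x_0=\dots=x_m=0$. The proof of Lemma \ref{lemma:quadric} applies with
$$
\varphi_q=\frac{(u_1\cdots u_m)^{q-1}}{x_0^{m(q-2)}x_1\cdots x_m},
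\qquad \mu_q=(u_0x_0)^{q-1}\varphi_q,
$$
since $m(q-2)>q-1$ for $q\ge4$. It shows that
$\HH^m(Q'\setminus Z,\cO_{Q'})$ has infinite dimension. As $Z$ is smooth of
codimension $m$ in the smooth variety $Q'$, the sheaf $\SH^j_Z(\cO_{Q'})$
vanishes for $j\ne m$. The exact sequence of \S\ref{sect:counter}, taken in
degree $m$, now shows that
$$
\HH^1(Q',\SH^m_Z(\cO_{Q'}))\cong\HH^{m+1}_Z(Q',\cO_{Q'})
$$
has infinite dimension. So $Q'$, and in particular $\Gr(2,4)$, is not
\D-affine. For $p\ge3$ this last conclusion is Theorem 1.1 of
\cite{Raczka}; the argument here includes $p=2$.
\end{remark}

\end{document}
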